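\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rad}{rad}

\begin{document}

\title{A multiplicative Rado theorem for random integer sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By Schur's theorem, every $r$-colouring of $\{2,\dots,n\}$ contains a monochromatic product $ab=c$ once $n$ is large. Write $n^{-1/\kappa}$ for the threshold at which this property passes to the binomial random set $[n]_p$. Lid\'on, Mart\'inez, Morris and Ortega placed $\kappa$ between $S(r-1)$ and $S(r)^2$, where $S(r)$ is the Schur number. We close this quadratic gap by showing that $\kappa\le S(r+O(\sqrt{r\log r}))$. More generally, for every partition-regular system of multiplicative equations that is not invariant under dilation, we show that the threshold exponent is governed by the Rado numbers of the corresponding linear system. Invariant equations can behave very differently. For $x_1\cdots x_s=y_1\cdots y_s$ we prove that the threshold is $n^{-(s-1)/(2s-1)+o(1)}$ for every number $r\ge2$ of colours. In particular it is $n^{-1/3+o(1)}$ for $ab=cd$.
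\end{abstract}

\maketitle

\section{Introduction}

An integer matrix $A$ is \emph{partition-regular} if for each $r\in\NN$ there is an $N$ such that every $r$-colouring of $[N]:=\{1,\dots,N\}$ has a monochromatic solution to $A\mathbf u=0$. The least such $N$ is the \emph{Rado number} $R_A(r)$. Unless we say otherwise, the entries of a solution need not be distinct. The subject began with Schur's proof \cite{Schur} that $a+b=c$ is partition-regular, and Rado \cite{Rado} later described all partition-regular matrices.

The Rado number of $a+b=c$ is the \emph{Schur number} $S(r)$, and Schur showed that $S(r)\le e\,r!$. By an inequality of Abbott and Hanson \cite{AH}, the sequence $2S(r)-1$ is supermultiplicative, so the limit
\[
\gamma:=\lim_{r\to\infty}S(r)^{1/r}\in[3,\infty]
\]
exists. It is a well-known open problem whether $\gamma$ is finite; see \cite{HLPP} for a recent account of the bounds.

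\subsection{Random sets of integers}
Let $[n]_p$ contain each element of $[n]$ independently with probability $p=p(n)$. An event holds \emph{asymptotically almost surely} (a.a.s.) if its probability tends to $1$ as $n\to\infty$. Each non-trivial increasing property has a \emph{threshold} $p^*$ \cite{BT}: it a.a.s.\ fails for $p=o(p^*)$ and a.a.s.\ holds for $p=\omega(p^*)$. Results of these two kinds are called (0)-statements and (1)-statements.

Graham, R\"odl and Ruci\'nski \cite{GRR} proved that the threshold for Schur's theorem with two colours is $n^{-1/2}$. R\"odl and Ruci\'nski \cite{RRrado} and Friedgut, R\"odl and Schacht \cite{FRS} then proved the \emph{random Rado theorem}, which gives the threshold for monochromatic solutions to $A\mathbf u=0$ with distinct entries. It has the form $n^{-1/m_A}$ for an explicit density $m_A$, whatever the number $r\ge2$ of colours. The Rado numbers play no part in this exponent. We will see that for multiplicative equations they are the decisive parameter.

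\subsection{Monochromatic products}
From now on we discard the integer $1$ from $[n]_p$. A set of integers is \emph{$r$-product-Schur} if each of its $r$-colourings has a monochromatic solution to $ab=c$. Arag\~ao, Chapman, Ortega and Souza \cite{ACOS} and Mattos, Mergoni Cecchelli and Parczyk \cite{MMP} studied the number of monochromatic products in colourings of $\{2,\dots,n\}$. The latter authors also asked for the threshold $p_r^*$ at which $[n]_p$ becomes $r$-product-Schur. Lid\'on, Mart\'inez, Morris and Ortega \cite{LMMO} showed that $p_2^*$ lies between $n^{-1/9-o(1)}$ and $n^{-1/11}$, and proved the following for general $r$. Here $S'(r)$ is the double-sum Schur number, which satisfies $3S(r-1)-1\le S'(r)\le S(r)$ by \cite{AH}.

\begin{theorem}[\cite{LMMO}]\label{thm:LMMO}
For every $r\ge2$,
\[
\lim_{n\to\infty}\Pr([n]_p\text{ is $r$-product-Schur})=
\begin{cases}0&\text{if }p=o(n^{-1/S'(r)});\\ 1&\text{if }p=\omega(n^{-1/S(r)^2}).\end{cases}
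\]
\end{theorem}

They raised the problem of narrowing the gap between these exponents in terms of the Schur numbers. Our first result shows that the (0)-statement is correct up to changing the number of colours by $o(r)$.

\begin{theorem}\label{thm:schur}
Let $r\ge2$ and $d\ge1$ be integers and let $K=2d\,S(r+d-1)^{1+1/d}$. If $p\ge n^{-1/K}$, then $[n]_p$ is a.a.s.\ $r$-product-Schur. Consequently, there is an absolute constant $C$ such that, with $t=\lceil C\sqrt{r\log r}\,\rceil$,
\[
\lim_{n\to\infty}\Pr([n]_p\text{ is $r$-product-Schur})=
\begin{cases}0&\text{if }p=o(n^{-1/S(r-1)});\\ 1&\text{if }p\ge n^{-1/S(r+t)}.\end{cases}
\]
\end{theorem}

Let $\kappa_r^-$ and $\kappa_r^+$ be the lower and upper limits of $\log n/\log(1/p_r^*)$ as $n\to\infty$. Theorem \ref{thm:schur} determines how they grow, even though the growth of $S(r)$ itself is unknown.

\begin{corollary}\label{cor:growth}
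Both $(\kappa_r^-)^{1/r}$ and $(\kappa_r^+)^{1/r}$ tend to $\gamma$ as $r\to\infty$. Moreover, for each $\eps\in(0,1)$ we have
\[
S(r)^{1-\eps}\le\kappa_r^-\le\kappa_r^+\le S(r)^{1+\eps}
\]
for all but $O_\eps(\log M)$ of the integers $2\le r\le M$. If $\gamma<\infty$, this holds for all large $r$.
\end{corollary}

The square in Theorem \ref{thm:LMMO} comes from the pattern $\{y,y^2,\dots,y^N\}$ with $N=S(r)$. One has to go up to $y\approx p^{-N}$ to find all $N$ elements in the random set, and this large number is then raised to the power $N$. We use instead the integers
\begin{equation}\label{eq:sketch}
y_0^{\,u}\;y_1^{\,\langle u/L\rangle}\cdots\,y_{d-1}^{\,\langle u/L^{d-1}\rangle}\qquad(u\le N=L^d),
\end{equation}
where $\langle\cdot\rangle$ denotes the nearest integer and $y_0,\dots,y_{d-1}$ are primes of rapidly increasing size. The prime $y_j$ only has to place about $L^{j+1}$ elements in the random set, and its exponent is at most about $N/L^j$. The total cost is therefore about $dLN$ rather than $N^2$. Rounding does not respect addition in general, but it does so on a Bohr set whose complement can be handled with $d-1$ additional colours.

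\subsection{More equations}
The same method applies to a large class of systems. A \emph{multiplicative solution} of $A=(a_{ij})$ is a tuple of integers $x_j\ge2$ with $\prod_jx_j^{a_{ij}}=1$ for every $i$. We call a set \emph{$(A,r)$-product-Rado} if each of its $r$-colourings has a monochromatic multiplicative solution. The matrix $A$ is \emph{invariant} if all of its rows sum to zero, which means that multiplicative solutions are preserved by dilation. The equation $ab=c$ is not invariant. Neither are the equations $x_1^{a_1}\cdots x_k^{a_k}=y$ with $k\ge2$ studied in \cite{ACOS}, nor the system asking for $x_1,\dots,x_k$ and all of their subproducts.

\begin{theorem}\label{thm:rado}
Let $A$ be partition-regular and not invariant. There is an integer $C=C(A)$ such that for all integers $r>C$ and $d\ge1$,
\[
\lim_{n\to\infty}\Pr([n]_p\text{ is $(A,r)$-product-Rado})=
\begin{cases}0&\text{if }p=o(n^{-1/R_A(r-C)});\\ 1&\text{if }p\ge n^{-1/R_A(r+Cd)^{1+1/d}}.\end{cases}
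\]
\end{theorem}

We also prove a version in which the number of colours may grow with $n$. For $X\subseteq\RR$, let $\chi_A^+(X)$ be the least number of colours in a colouring of $X$ with no monochromatic solution to $A\mathbf u=0$. For a set $X$ of integers larger than $1$, define $\chi_A^\times(X)$ in the same way using multiplicative solutions.

\begin{theorem}\label{thm:chromatic}
Let $A$ be partition-regular and not invariant. There is a constant $C=C(A)$ such that, if $n^{-1/2}\le p=o(1)$ and $\kappa=\log n/\log(1/p)$, then a.a.s.
\[
\chi_A^+([\kappa])-C\sqrt{\log\kappa}\ \le\ \chi_A^\times([n]_p)\ \le\ \chi_A^+([\kappa])+C.
\]
\end{theorem}

For Schur's equation, $\chi_A^+([\kappa])=\Omega(\log\kappa/\log\log\kappa)$, so this is an asymptotic formula. Whenever $p\to0$ and $p=n^{-o(1)}$, \emph{the number of product-free sets needed to cover $[n]_p$ is a.a.s.\ asymptotic to the number of sum-free sets needed to cover $[\log n/\log(1/p)]$.}

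For invariant systems, constant solutions have to be excluded. The authors of \cite{LMMO} proposed $ab=cd$ as a natural next equation to study. We find its threshold exponent for every number of colours, and do the same for its longer versions. Call a set \emph{$(s,r)$-product-Ramsey} if each of its $r$-colourings has $2s$ distinct integers of the same colour with $x_1\cdots x_s=y_1\cdots y_s$.

\begin{theorem}\label{thm:balanced}
Let $r,s\ge2$ and $\theta=(s-1)/(2s-1)$. There is a constant $C=C(r,s)$ such that for every $\eps>0$,
\[
\lim_{n\to\infty}\Pr([n]_p\text{ is $(s,r)$-product-Ramsey})=
\begin{cases}0&\text{if }p\le n^{-\theta-\eps};\\ 1&\text{if }p\ge Cn^{-\theta}(\log n)^{s\theta}.\end{cases}
\]
\end{theorem}

Thus the exponent does not depend on $r$, and no analogue of Theorem \ref{thm:rado} holds for invariant matrices in general. For comparison, the random Rado theorem gives the threshold $n^{-2\theta}$ for $x_1+\dots+x_s=y_1+\dots+y_s$.

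\subsection*{Organisation}
Section \ref{sec:zero} contains the (0)-statements for non-invariant systems, together with the rounding lemma used in both directions. Section \ref{sec:one} contains the (1)-statements and completes the proofs of Theorems \ref{thm:schur}, \ref{thm:rado} and \ref{thm:chromatic} and Corollary \ref{cor:growth}. Theorem \ref{thm:balanced} is proved in Section \ref{sec:balanced}, and Section \ref{sec:conclude} discusses what is left open.

\subsection*{Notation}
For real $x\ge0$ we put $[x]=\{1,\dots,\lfloor x\rfloor\}$, while $[x,y]$ and $[x,y)$ are intervals of real numbers. The fractional part of $t$ is $\{t\}$. Logarithms without a subscript are natural. We use the prime number theorem, and the bound $\tau(m)=m^{o(1)}$ for the number of divisors of $m$.

\section{The (0)-statement for non-invariant systems}\label{sec:zero}

In this section and the next, $A$ is a fixed partition-regular matrix with $k$ columns which is not invariant, and we write $\chi^+=\chi_A^+$ and $\chi^\times=\chi_A^\times$. After changing the sign of a row if necessary, we may fix a row $(a_1,\dots,a_k)$ with
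\[
\sigma:=a_1+\dots+a_k\ge1.
\]
Let $h$ be the largest $\ell_1$-norm of a row of $A$. Note that $\chi^+$ is subadditive and unchanged by dilation, that $\chi^\times(X)=\chi^+(\{\log x:x\in X\})$, and that $\chi^+([N])>r$ if and only if $N\ge R_A(r)$.

\begin{lemma}\label{lem:double}
For every $y>0$ we have $\chi^+([y,2y))\le h$. Hence, for all $r,N,j\in\NN$,
\[
R_A(r+h)\ge2R_A(r)\qquad\text{and}\qquad\chi^+([2^jN])\le\chi^+([N])+hj.
\]
\end{lemma}

\begin{proof}
Split $[y,2y)$ into $h$ half-open intervals of length $y/h$. A solution $\mathbf t$ inside one of them would satisfy $y\le\sigma t_1=\sum_ia_i(t_1-t_i)<y$, which is absurd. The two consequences follow from the inclusions $[2R-1]\subseteq[R-1]\cup[R,2R)$, with $R=R_A(r)$, and $[2^jN]\subseteq[N]\cup[N+1,2^j(N+1))$.
\end{proof}

For $t\in\RR$, let $\rho(t):=\lfloor\sigma t+\frac12\rfloor$, an integer nearest to $\sigma t$. The next lemma says that $\rho$ preserves solutions outside a set which needs only boundedly many colours. For Schur's equation it is close in spirit to the Abbott--Hanson lower bound on $S'(r)$.

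\begin{lemma}\label{lem:round}
With $Q=h^2$, there is a set $G$ with $\ZZ\subseteq G\subseteq\RR$ such that
\begin{enumerate}[(i)]
\item $\chi^+(\RR\setminus G)\le Q$;
\item if $\mathbf t\in G^k$ and $A\mathbf t=0$, then $\rho(\mathbf t):=(\rho(t_1),\dots,\rho(t_k))$ satisfies $A\rho(\mathbf t)=0$.
\end{enumerate}
For $A=(1,1,-1)$, where $\sigma=1$, such a set exists with $Q=1$.
\end{lemma}

\begin{proof}
Let $G=\{t:|\sigma t-\rho(t)|<1/h\}$. Colour each $t\notin G$ by $\lfloor Q\{t\}\rfloor$. If $\mathbf t$ were a monochromatic solution, then we could write $t_i=t_1+m_i+\delta_i$ with $m_i\in\ZZ$ and $|\delta_i|<1/Q$. The equation $\sum_ia_it_i=0$ would then put $\sigma t_1$ at distance less than $h/Q=1/h$ from an integer, contradicting $t_1\notin G$. This proves (i). For (ii), each entry of $A\rho(\mathbf t)=A(\rho(\mathbf t)-\sigma\mathbf t)$ is an integer of absolute value less than $1$.

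For $A=(1,1,-1)$, take $G=\{t:\{t\}\notin[\frac13,\frac23)\}$. Its complement is sum-free. Every $t\in G$ has $t-\rho(t)\in[-\frac13,\frac13)$, so if $x+y=z$ in $G$, then the integer $\rho(x)+\rho(y)-\rho(z)$ lies strictly between $-1$ and $1$.
\end{proof}

We fix $G$ and $Q$ as in Lemma \ref{lem:round}. As in \cite{ACOS,LMMO,MMP}, we colour an integer according to the size of its logarithm.

\begin{proposition}\label{prop:zero}
Let $N\in\NN$. If $p=o(n^{-1/N})$, then a.a.s.\ $\chi^\times([n]_p)\le\chi^+([N])+Q$. If $p=o(1)$ and $\kappa=\log n/\log(1/p)\ge1$, then a.a.s.\ $\chi^\times([n]_p)\le\chi^+([\kappa])+Q+2h$.
\end{proposition}

\begin{proof}
We first claim that for every $y>0$ and $N\in\NN$,
\begin{equation}\label{eq:interval}
\chi^+([y,Ny])\le\chi^+([N])+Q.
\end{equation}
By dilation we may take $y=1/\sigma$, and then $\rho$ maps $[y,Ny]$ into $[N]$. On $G$ we pull back an optimal colouring of $[N]$ along $\rho$, and outside $G$ we use $Q$ new colours. Lemma \ref{lem:round} shows that there is no monochromatic solution.

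If $p=o(n^{-1/N})$, then a.a.s.\ $[n]_p$ has no element below $n^{1/N}$, and we apply \eqref{eq:interval} with $y=(\log n)/N$. For the second statement, the probability that $[n]_p$ has an element below $p^{-1/2}$ is at most $p^{1/2}=o(1)$. If it has none, then the logarithms of its elements lie in $[y,4\lfloor\kappa\rfloor y]$ with $y=\frac12\log(1/p)$. We conclude by \eqref{eq:interval} and Lemma \ref{lem:double}.
\end{proof}

This gives the upper bound in Theorem \ref{thm:chromatic}. It also gives the (0)-statement of Theorem \ref{thm:rado} for any $C\ge Q+h$. Indeed, $N=R_A(r-C)$ satisfies $N<R_A(r-Q)$ by Lemma \ref{lem:double}, and so $\chi^+([N])\le r-Q$. The (0)-statement of Theorem \ref{thm:schur} is contained in Theorem \ref{thm:LMMO}, since $S'(r)\ge S(r-1)$.

\section{The (1)-statement for non-invariant systems}\label{sec:one}

We now define the pattern sketched in \eqref{eq:sketch}, show that it needs many colours, and find a copy of it in $[n]_p$. Fix an integer $d\ge1$ and a real number $L\ge2$, and put
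\[
N:=\lfloor L^d/\sigma\rfloor,\qquad B:=\{u\in[N]:u/L^j\in G\text{ for all }0\le j\le d-1\}.
\]
For $u\in B$ and $0\le j\le d-1$, let $\phi_j(u):=\rho(u/L^j)$. This is a non-negative integer, and $\phi_0(u)=\sigma u\ge1$. Given a tuple of primes $\mathbf y=(y_0,\dots,y_{d-1})$, define
\[
x_u:=\prod_{j=0}^{d-1}y_j^{\phi_j(u)}\qquad\text{and}\qquad P(\mathbf y):=\{x_u:u\in B\}.
\]

\begin{lemma}\label{lem:pattern}
For every $\mathbf y$ we have $\chi^\times(P(\mathbf y))\ge\chi^+([N])-Q(d-1)$.
\end{lemma}

\begin{proof}
Suppose that $\mathbf u\in B^k$ and $A\mathbf u=0$. For each $j$, the vector $\mathbf u/L^j$ is a solution with entries in $G$, so $(\phi_j(u_1),\dots,\phi_j(u_k))$ is a solution by Lemma \ref{lem:round}(ii). Hence $(x_{u_1},\dots,x_{u_k})$ is a multiplicative solution. Pulling back a colouring along $u\mapsto x_u$ therefore shows that $\chi^+(B)\le\chi^\times(P(\mathbf y))$.

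Since $\ZZ\subseteq G$, the set $[N]\setminus B$ is covered by the $d-1$ dilates $L^j\cdot(\RR\setminus G)$ with $1\le j\le d-1$. Lemma \ref{lem:round}(i) now gives $\chi^+([N])\le\chi^+(B)+Q(d-1)$.
\end{proof}

We choose the primes $y_j$ one at a time, revealing the random set in stages as in the two-colour (1)-statement of \cite{LMMO}. The estimate is uniform in all parameters, which is needed for Theorem \ref{thm:chromatic}.

\begin{proposition}\label{prop:embed}
There is an absolute constant $p_0>0$ such that, if $0<p\le p_0$ and $n\ge p^{-2dL^{d+1}}$, then with probability at least $1-2p$ there is a tuple $\mathbf y$ of distinct primes with $P(\mathbf y)\subseteq[n]_p$.
\end{proposition}

\begin{proof}
For $0\le j\le d-1$, let
\[
Y_j:=p^{-\frac43L^{j+1}},
\]
and let $\cP_j$ be the set of primes in $(Y_j/2,Y_j]$. We have $Y_0\ge1/p$ and $Y_{j+1}=Y_j^L\ge2Y_j$, so every prime in $\cP_j$ is smaller than every prime in $\cP_{j+1}$. If $p_0$ is small enough, then $|\cP_j|\ge Y_j/(3\log Y_j)$ for all $j$.

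Any choice of $y_j\in\cP_j$ gives a pattern inside $[n]$. Indeed, $\phi_j(u)\le L^{d-j}+\frac12\le\frac32L^{d-j}$ for all $u\in B$, and hence
\[
x_u\le\prod_{j=0}^{d-1}Y_j^{\frac32L^{d-j}}=p^{-2dL^{d+1}}\le n.
\]

Partition $B$ into sets $B_0,\dots,B_{d-1}$, where $u\in B_j$ if $j$ is the largest index with $\phi_j(u)>0$. For $u\in B_j$, the integer $x_u$ depends only on $y_0,\dots,y_j$, and its largest prime factor is $y_j$. We also have
\[
|B_j|\le L^{j+1}.
\]
For $j=d-1$ this holds because $N\le L^d$. For $j<d-1$ it holds because $\phi_{j+1}(u)=0$ forces $\sigma u<L^{j+1}/2$.

At stage $j=0,\dots,d-1$ we reveal which of the integers with largest prime factor in $\cP_j$ belong to $[n]_p$. Suppose that $y_0,\dots,y_{j-1}$ have been chosen at the earlier stages. Call $y\in\cP_j$ \emph{suitable} if setting $y_j=y$ gives $x_u\in[n]_p$ for all $u\in B_j$. This event concerns at most $L^{j+1}$ integers, all with largest prime factor $y$. Thus, conditionally on the earlier stages, the primes in $\cP_j$ are suitable independently of one another, each with probability at least $p^{L^{j+1}}=Y_j^{-3/4}$. The probability that none is suitable is at most
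\[
\bigl(1-Y_j^{-3/4}\bigr)^{|\cP_j|}\le\exp\Bigl(-\frac{Y_j^{1/4}}{3\log Y_j}\Bigr)\le\frac1{Y_j},
\]
again for $p_0$ small enough. If there is a suitable prime, we let $y_j$ be the smallest one and continue. The process fails with probability at most $\sum_j1/Y_j\le2/Y_0\le2p$, and otherwise $P(\mathbf y)\subseteq[n]_p$.
\end{proof}

Combining the last two results, if $p\le p_0$ and $\log n/\log(1/p)\ge2dL^{d+1}$, then with probability at least $1-2p$ we have
\begin{equation}\label{eq:main}
\chi^\times([n]_p)\ge\chi^+([L^d/\sigma])-Q(d-1).
\end{equation}
It remains to choose $d$ and $L$.

\begin{proof}[Proof of Theorem \ref{thm:schur}]
Here $\sigma=Q=1$. Let $N=S(r+d-1)$ and $L=N^{1/d}$. Colouring by dyadic intervals shows that $N\ge2^{r+d-1}$, so $L\ge2$. We have $2dL^{d+1}=K$ and $\chi^+([N])\ge r+d$. By \eqref{eq:main}, for $p=n^{-1/K}$ we a.a.s.\ have $\chi^\times([n]_p)\ge r+1$. The same follows for larger $p$ by monotonicity.

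Now take $d=\lceil\sqrt{r\log r}\,\rceil\le r$. Schur's bound gives $\log N=O(r\log r)=O(d^2)$, so $K=2dN^{1/d}\cdot N\le2^{O(d)}N$. By Lemma \ref{lem:double}, this is at most $S(r+O(d))$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:growth}]
By Theorem \ref{thm:schur} we have $S(r-1)\le\kappa_r^-\le\kappa_r^+\le S(r+o(r))$. This gives the first assertion, whether or not $\gamma$ is finite. If $\gamma<\infty$, then $\kappa_r^-$, $\kappa_r^+$ and $S(r)$ are all equal to $\gamma^{r+o(r)}$, which gives the last assertion.

In general, let $d=\lceil4/\eps\rceil$ and $g(r)=\log\log S(r)$. Call $r\ge2$ \emph{exceptional} if $g(r+d-1)-g(r-1)>\log(1+\eps/4)$. Since $g$ is increasing and $g(r)=O(\log r)$,
\[
\sum_{r=2}^M\bigl(g(r+d-1)-g(r-1)\bigr)\le d\bigl(g(M+d)-g(1)\bigr)=O_\eps(\log M).
\]
So only $O_\eps(\log M)$ integers $r\le M$ are exceptional. For any other $r$ we have $\kappa_r^-\ge S(r-1)\ge S(r)^{1-\eps}$ and
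\[
\kappa_r^+\le2d\,S(r+d-1)^{1+1/d}\le2d\,S(r)^{(1+\eps/4)^2}.
\]
The last expression is at most $S(r)^{1+\eps}$ once $r$ is large in terms of $\eps$.
\end{proof}

\begin{proof}[Proof of the (1)-statement of Theorem \ref{thm:rado}]
Take $Q=h^2$, $N=R_A(r+Q(d-1))$ and $L=(\sigma N)^{1/d}$. As $A$ is not invariant, $R_A(r)\ge2$. Lemma \ref{lem:double} then gives $N\ge2^d$, so $L\ge2$. By \eqref{eq:main} and monotonicity, $[n]_p$ is a.a.s.\ $(A,r)$-product-Rado whenever $p\ge n^{-1/K}$ with $K=2d(\sigma N)^{1+1/d}$. With $j=d+2\lceil\log_2\sigma\rceil$, Lemma \ref{lem:double} gives
\[
K\le(2^jN)^{1+1/d}\le R_A\bigl(r+Q(d-1)+hj\bigr)^{1+1/d}\le R_A(r+Cd)^{1+1/d}
\]
for a suitable $C=C(A)$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:chromatic}]
Let $d=\lceil\sqrt{\log_2\kappa}\,\rceil$ and define $L$ by $2dL^{d+1}=\kappa$. There is a constant $\kappa_0=\kappa_0(A)$ such that $L\ge2$ and $L^d\ge\sigma$ whenever $\kappa\ge\kappa_0$. For $2\le\kappa<\kappa_0$ the claimed bound is trivial if $C$ is large, so suppose that $\kappa\ge\kappa_0$. Then $N=\lfloor L^d/\sigma\rfloor\ge L^d/(2\sigma)$ and $L\le\kappa^{1/d}\le2^d$, so
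\[
\kappa\le4\sigma dLN\le2^{O_A(d)}N.
\]
By Lemma \ref{lem:double} we have $\chi^+([N])\ge\chi^+([\kappa])-O_A(d)$, and the result follows from \eqref{eq:main}.
\end{proof}

\section{Balanced equations}\label{sec:balanced}

In this section we prove Theorem \ref{thm:balanced}. Fix $s\ge2$, and recall that $\theta=(s-1)/(2s-1)$, so that $\frac13\le\theta<\frac12$.

\subsection{The (1)-statement}
We view products of primes as edges, an idea which goes back to Erd\H os \cite{Erdos}. For an $s$-uniform hypergraph $H$, let $m_s(H)$ be the maximum of $(e(H')-1)/(v(H')-s)$ over the subhypergraphs $H'$ with at least two edges. We need the following theorem of Friedgut, R\"odl and Schacht \cite{FRS}; see also \cite{CG}, and \cite{RRgraphs} for graphs.

\begin{theorem}[\cite{FRS}]\label{thm:FRS}
Let $r\ge2$ and let $H$ be an $s$-uniform hypergraph with maximum degree at least $2$. There is a constant $C$ such that, for $p\ge CN^{-1/m_s(H)}$, a.a.s.\ every $r$-colouring of the edges of the binomial random $s$-uniform hypergraph with $N$ vertices and edge probability $p$ has a monochromatic copy of $H$.
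\end{theorem}

Let $H$ have vertex set $[s]^2$, with the $s$ rows and the $s$ columns as its edges. A set of $i$ rows and $j$ columns covers $s(i+j)-ij$ vertices, and $ij/(i+j-1)$ is largest at $i=j=s$. Therefore
\[
\frac1{m_s(H)}=s-\frac{s^2}{2s-1}=s\theta.
\]
Take as vertices the primes up to $n^{1/s}$, of which there are $N\ge n^{1/s}/\log n$ for large $n$. Declare a set of $s$ primes to be an edge if its product lies in $[n]_p$. By unique factorisation this is a binomial random hypergraph, and a colouring of $[n]_p$ colours its edges. Since $N^{-s\theta}\le n^{-\theta}(\log n)^{s\theta}$, Theorem \ref{thm:FRS} a.a.s.\ provides a monochromatic copy of $H$ in every colouring. Its rows give $x_1,\dots,x_s$ and its columns give $y_1,\dots,y_s$. These $2s$ integers are distinct and $x_1\cdots x_s=y_1\cdots y_s$, as required.

\subsection{The (0)-statement}
It suffices to treat $r=2$. As in the linear case \cite{RRrado} and for graphs \cite{NS}, we explore a minimal Ramsey configuration until we find a piece of it that is unlikely to appear. We measure such pieces by their prime factors. For $U\subseteq[n]$, let $\rad(U)$ be the product of the primes which divide some element of $U$, and put
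\[
w(U):=\frac{\log\rad(U)}{\log n}.
\]

\begin{lemma}\label{lem:radical}
Fix $\alpha,\delta\in(0,1)$ and $M\in\NN$. If $p\le n^{-\alpha-\delta}$, then a.a.s.\ every non-empty $U\subseteq[n]_p$ with $|U|\le M$ satisfies $w(U)>\alpha|U|$.
\end{lemma}

\begin{proof}
Let $\eta=\delta/2$ and $T\le n^M$. By Rankin's trick, the number of $x\le n$ all of whose prime factors divide $T$ is at most
\[
n^\eta\prod_{q\mid T,\ q\text{ prime}}(1-q^{-\eta})^{-1}=O_\eta\bigl(n^\eta\tau(T)\bigr)\le n^{\eta+o(1)},
\]
because $(1-q^{-\eta})^{-1}\le2$ for all but finitely many $q$. Let $1\le j\le M$. Summing over the possible values $T\le n^{\alpha j}$ of $\rad(U)$, the expected number of $j$-element sets $U\subseteq[n]_p$ with $w(U)\le\alpha j$ is at most $n^{\alpha j}n^{\eta j+o(1)}p^j=o(1)$.
\end{proof}

Call a set $e$ of $2s$ integers in $[n]$ an \emph{edge} if it splits into two \emph{sides} of size $s$ with equal products, and fix one such splitting for each edge. We repeatedly use the fact that a prime dividing some vertex of $e$ divides a vertex on each side. Define
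\[
f(U):=w(U)-\theta|U|.
\]

\begin{lemma}\label{lem:step}
If an edge $e$ meets $U\subseteq[n]$, then $f(U\cup e)\le f(U)+\theta$. If $|e\cap U|=1$, then $f(U\cup e)\le f(U)$.
\end{lemma}

\begin{proof}
Let the two sides of $e$ have $j$ and $j'$ vertices outside $U$, where $j\le j'$. As $e$ meets $U$, we have $j\le s-1$. Every prime dividing $\rad(U\cup e)$ but not $\rad(U)$ divides one of the $j$ vertices on the first side, so $w(U\cup e)\le w(U)+j$. Hence
\[
f(U\cup e)-f(U)\le j-\theta(j+j')\le(1-2\theta)j=\frac j{2s-1}\le\theta.
\]
If $|e\cap U|=1$, then $(j,j')=(s-1,s)$ and $j-\theta(j+j')=0$.
\end{proof}

Adding an edge can really increase $f$: this can happen when the edge already has the same number of vertices on each side in $U$. The point of the following deterministic statement is that, in a minimal Ramsey configuration, such a loss is either recovered or followed by a long sequence of steps without loss.

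\begin{proposition}\label{prop:deterministic}
Let $m\ge2$ be an integer and let $X\subseteq[n]$ be $(s,2)$-product-Ramsey. Then there is a non-empty $U\subseteq X$ with $|U|\le m+2s^2$ such that either $f(U)\le0$, or $|U|\ge m$ and $f(U)\le2$.
\end{proposition}

\begin{proof}
Let $\cF$ be a minimal family of edges inside $X$ such that every $2$-colouring makes some member of $\cF$ monochromatic, and let $V$ be the union of its members. All edges below belong to $\cF$. By minimality $\cF$ is connected, and
\begin{equation}\label{eq:private}
\text{for every edge $e$ and every $v\in e$, there is an edge $g$ with $g\cap e=\{v\}$.}
\end{equation}
To see \eqref{eq:private}, take a colouring in which $e$ is the only monochromatic edge, and change the colour of $v$. Some edge $g$ is now monochromatic. It contains $v$ and has the new colour of $v$, so it contains no other vertex of $e$.

Suppose first that $|V|<m$. Let $q$ be a prime dividing $v\in V$, and take edges $e$ and $g$ with $g\cap e=\{v\}$. Then $q$ divides another vertex of $e$ and another vertex of $g$, and thus at least three elements of $V$. It follows that $\rad(V)^3\le n^{|V|}$, so $w(V)\le|V|/3\le\theta|V|$. We may take $U=V$.

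Now suppose that $|V|\ge m$. Let $U_0$ be a largest subset of $V$ with $|U_0|<m$ and $f(U_0)\le1$. It is non-empty, since singletons satisfy both conditions. By connectivity, some edge $e_1$ meets $U_0$ without being contained in it. Choose a longest sequence of edges $e_1,\dots,e_t$ starting with $e_1$ such that, writing $U_i=U_{i-1}\cup e_i$, we have $|e_i\cap U_{i-1}|=1$ for $2\le i\le t$. By Lemma \ref{lem:step},
\begin{equation}\label{eq:path}
f(U_i)\le f(U_0)+\theta\le2\qquad(1\le i\le t).
\end{equation}
If $|U_t|\ge m$, we take for $U$ the first $U_i$ of size at least $m$, which has fewer than $m+2s$ elements. So assume that $|U_t|<m$.

Let the sides of $e_t$ have $j$ and $j'$ vertices outside $U_{t-1}$, where $j\le j'$. Note that $j\le s-1$, and that $j'=j+1$ if $t\ge2$. Let $v_1,\dots,v_j$ be these vertices on the first side, and use \eqref{eq:private} to choose edges $g_1,\dots,g_j$ with $g_i\cap e_t=\{v_i\}$. As the sequence cannot be extended, each $g_i$ has a second vertex in $U_t$. This vertex is not in $e_t$, so it lies in $U_{t-1}$. Applying Lemma \ref{lem:step} $j$ times, the set $W:=U_{t-1}\cup g_1\cup\dots\cup g_j$ satisfies
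\[
f(W)\le f(U_{t-1})+j\theta.
\]
Now $W$ contains the whole first side of $e_t$, and misses exactly $j'$ vertices of the second side. Thus $U:=W\cup e_t$ has $w(U)=w(W)$ and $|U|=|W|+j'$, which gives
\[
f(U)\le f(U_{t-1})-(j'-j)\theta.
\]
If $t=1$, this is at most $f(U_0)$. If $t\ge2$, it is at most $f(U_0)$ by \eqref{eq:path}, since $j'-j=1$. In both cases $f(U)\le1$. As $U$ strictly contains $U_0$, the choice of $U_0$ forces $|U|\ge m$. Finally, $|U|\le|U_t|+j(2s-1)\le m+2s^2$.
\end{proof}

\begin{proof}[Proof of the (0)-statement of Theorem \ref{thm:balanced}]
We may assume that $\eps<1$. Let $m=\lceil4/\eps\rceil$, and apply Lemma \ref{lem:radical} with $\alpha=\theta+\eps/2$, $\delta=\eps/2$ and $M=m+2s^2$. Then a.a.s.\ every non-empty $U\subseteq[n]_p$ with $|U|\le M$ has $f(U)>\eps|U|/2$. In particular $f(U)>0$, and $f(U)>2$ if $|U|\ge m$. By Proposition \ref{prop:deterministic}, $[n]_p$ is not $(s,2)$-product-Ramsey.
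\end{proof}

\begin{remark}
The question in \cite{LMMO} concerns all solutions to $ab=cd$ with $\{a,b\}\ne\{c,d\}$. Up to symmetry, those with a repeated entry are the solutions to $a^2=cd$ in distinct integers. For these $w(\{a,c,d\})\le1$, so by Lemma \ref{lem:radical} there are a.a.s.\ none when $p\le n^{-1/3-\eps}$. The threshold is therefore $n^{-1/3+o(1)}$ under this convention too.
\end{remark}

\section{Concluding remarks}\label{sec:conclude}

Our results for $ab=c$ are asymptotic in the number of colours. They do not determine the exponent for any particular $r$, and we have not proved that $\kappa_r^-=\kappa_r^+$. For two colours, the authors of \cite{LMMO} expect the threshold to be set by the appearance of a configuration of bounded size. The size of the pattern in Theorem \ref{thm:schur} depends only on $r$, so for many colours this expectation is correct up to an error of $o(r)$ in the number of colours. It would be interesting to know whether the error term $\sqrt{\log\kappa}$ in Theorem \ref{thm:chromatic} can be reduced. The exceptional values of $r$ in Corollary \ref{cor:growth} would disappear if one knew that $\log S(r+1)\sim\log S(r)$.

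Following \cite{LMMO}, we have allowed repeated entries in the non-invariant case. The map $u\mapsto x_u$ in Section \ref{sec:one} is injective when the primes $y_j$ are distinct. Hence the (1)-statement of Theorem \ref{thm:rado} also holds for solutions with distinct entries, provided that $R_A$ is replaced by the Rado number for such solutions, when this is finite.

Invariant systems remain to be classified, and they do not all behave as in Theorem \ref{thm:balanced}. Consider $a^2=bc$ with $b\ne c$. If $p\le n^{-1/(r+1)-\eps}$, then Lemma \ref{lem:radical} shows that a.a.s.\ for each $a\in[n]_p$ there are at most $r-1$ other elements of $[n]_p$ composed of primes dividing $a$. Colouring greedily in order of increasing radical then avoids monochromatic solutions with $r$ colours. On the other hand, let $W$ be the $r$-colour van der Waerden number for three-term progressions. If $p=\omega(n^{-1/W})$, then $[n]_p$ a.a.s.\ contains one of the disjoint sets $\{x,2x,\dots,2^{W-1}x\}$ with $x$ odd, and such a set forces a monochromatic solution. In view of Theorem \ref{thm:rado}, we ask whether the van der Waerden numbers govern the true exponent.

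\begin{thebibliography}{99}

\bibitem{AH} H.~L. Abbott and D.~Hanson, \emph{A problem of Schur and its generalizations}, Acta Arith. \textbf{20} (1972), 175--187.

\bibitem{ACOS} L.~Arag\~ao, J.~Chapman, M.~Ortega and V.~Souza, \emph{On the number of monochromatic solutions to multiplicative equations}, arXiv:2311.18742.

\bibitem{BT} B.~Bollob\'as and A.~Thomason, \emph{Threshold functions}, Combinatorica \textbf{7} (1987), 35--38.

\bibitem{CG} D.~Conlon and W.~T. Gowers, \emph{Combinatorial theorems in sparse random sets}, Ann. of Math. (2) \textbf{184} (2016), 367--454.

\bibitem{Erdos} P.~Erd\H os, \emph{On sequences of integers no one of which divides the product of two others and on some related problems}, Mitt. Forsch.-Inst. Math. Mech. Univ. Tomsk \textbf{2} (1938), 74--82.

\bibitem{FRS} E.~Friedgut, V.~R\"odl and M.~Schacht, \emph{Ramsey properties of random discrete structures}, Random Structures Algorithms \textbf{37} (2010), 407--436.

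\bibitem{GRR} R.~Graham, V.~R\"odl and A.~Ruci\'nski, \emph{On Schur properties of random subsets of integers}, J. Number Theory \textbf{61} (1996), 388--408.

\bibitem{HLPP} S.~Hegde, A.~Lott, G.~Petridis and N.~R. Ponagandla, \emph{Refined upper bounds on Schur-like numbers}, arXiv:2608.03661.

\bibitem{LMMO} R.~Lid\'on, D.~Mart\'inez, P.~Morris and M.~Ortega, \emph{Monochromatic products in random integer sets}, arXiv:2512.04916.

\bibitem{MMP} L.~Mattos, D.~Mergoni Cecchelli and O.~Parczyk, \emph{On product Schur triples in the integers}, arXiv:2311.18796.

\bibitem{NS} R.~Nenadov and A.~Steger, \emph{A short proof of the random Ramsey theorem}, Combin. Probab. Comput. \textbf{25} (2016), 130--144.

\bibitem{Rado} R.~Rado, \emph{Studien zur Kombinatorik}, Math. Z. \textbf{36} (1933), 424--480.

\bibitem{RRgraphs} V.~R\"odl and A.~Ruci\'nski, \emph{Threshold functions for Ramsey properties}, J. Amer. Math. Soc. \textbf{8} (1995), 917--942.

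\bibitem{RRrado} V.~R\"odl and A.~Ruci\'nski, \emph{Rado partition theorem for random subsets of integers}, Proc. London Math. Soc. (3) \textbf{74} (1997), 481--502.

\bibitem{Schur} I.~Schur, \emph{\"Uber die Kongruenz $x^m+y^m\equiv z^m\pmod p$}, Jahresber. Deutsch. Math.-Verein. \textbf{25} (1916), 114--117.

\end{thebibliography}

\end{document}
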